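\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[part]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\Top}{\Sigma_{\mathrm{top}}}
\newcommand{\Bot}{\Sigma_{\mathrm{bot}}}
\newcommand{\NK}{\mathcal{C}_{\mathrm{nk}}(\bar Q)}
\newcommand{\TT}{\mathcal{K}^{\mathrm{s}\tau\text{-}\mathrm{tilt}}(\bar Q)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}

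\makeatletter\@addtoreset{section}{part}\makeatother
\renewcommand{\thesection}{\arabic{part}.\arabic{section}}

\title{A direct proof of the non-kissing model for tau-tilting over gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the support $\tau$-tilting complex of a gentle algebra is isomorphic to its reduced non-kissing complex, with left mutations corresponding to increasing flips.
We use neither the classification of indecomposable modules, nor the formula for the Auslander--Reiten translate of a string module, nor the description of morphisms between string modules.
Instead, we detect kisses with the incidence matrix of a union of paths, and we read the walks of a support $\tau$-tilting module from its $\g$-vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

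\subsection*{Walks and $\tau$-rigid modules}

T.~Adachi, O.~Iyama and I.~Reiten~\cite{AIR} showed that the indecomposable $\tau$-rigid modules and shifted projectives of a finite-dimensional algebra form a simplicial complex whose facets are related by mutations.
For a gentle algebra, this complex can be described by walks in a slightly enlarged quiver, with the non-kissing condition that T.~McConville~\cite{McC} studied on grids.
This description is due to Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite[Thm.~2.46]{PPP}, and was found independently by T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y\i{}ld\i{}r\i{}m~\cite{BDMTY}.

\begin{theorem*}
Let $\bar Q = (Q,I)$ be a gentle bound quiver.
Deleting the two cohooks of each walk defines an isomorphism from the reduced non-kissing complex of~$\bar Q$ to the support $\tau$-tilting complex of~$kQ/I$.
Under this isomorphism, increasing flips correspond to left mutations.
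\end{theorem*}

The purpose of this note is to give a simpler proof of this statement (Theorem~\ref{thm:main}).
The quiver may have loops, multiple arrows and bands, and the two complexes may be infinite.

\subsection*{A proof without the theory of string algebras}

The proofs of~\cite{PPP} and~\cite{BDMTY} rest on three theorems on string algebras.
Two are due to M.~C.~R.~Butler and C.~M.~Ringel~\cite{BR}: the classification of indecomposable modules, and the computation of~$\tau$ by adding cohooks or removing hooks.
The third is W.~Crawley-Boevey's basis of graph maps~\cite{CB}.
A case analysis at the ends of the strings then compares graph maps to kisses.

We replace these theorems and this case analysis by two elementary arguments, see Table~\ref{table}.
The first attaches to a walk~$\omega$ a two-term complex of projectives~$X_\omega$, with a generator for each position and a relation for each arrow.
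Evaluated on a string module, its differential is the incidence matrix of a union of paths, and the kisses can be seen in its cokernel.
The second argument grows walks from a vector~$\g \in \Z^{Q_0}$: carry a half-integer height, add~$g_v$ to it at each vertex~$v$, and follow the next arrow forwards or backwards according to its sign.
When~$\g$ is the $\g$-vector of a two-term silting complex, these walks turn out to be its indecomposable summands.
The only result that we quote is Theorem~\ref{thm:AIR}, which gathers basic facts of $\tau$-tilting theory valid for all finite-dimensional algebras.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{PPP, BDMTY} & Here \\ \hline\hline
compatible means non-kissing & formula for $\tau$, graph maps, cases & Prop.~\ref{prop:count} \\ \hline
all $\tau$-rigid modules come from walks & classification, $\tau$ of band modules & Prop.~\ref{prop:silting} \\ \hline
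walks give distinct indecomposables & classification & Cor.~\ref{coro:bijection} \\ \hline
\end{tabular}
\medskip
\caption{The ingredients of the original proofs and their replacements.}
\label{table}
\end{table}

\subsection*{Organization}

Part~\ref{part:complexes} goes from walks to complexes: definitions are recalled in Section~\ref{sec:recollections}, and kisses are interpreted as extensions in Section~\ref{sec:complex}.
Part~\ref{part:trajectories} goes in the other direction: the walks of an integer vector are constructed in Section~\ref{sec:trajectories} and applied to silting complexes in Section~\ref{sec:silting}.
The theorem is deduced in Section~\ref{sec:main}.

\subsection*{Connections to earlier work}

The tools that we use all have antecedents.
\begin{enumerate}[(i)]
\item F.~Eisele, G.~Janssens and T.~Raedschelders~\cite{EJR} already tested the compatibility of string modules on two-term complexes.
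The graph of pairs of positions in Proposition~\ref{prop:count} is the device behind the graph maps of~\cite{CB}.
Kisses also appear as extensions in an exact category of M.~Gorsky, H.~Nakaoka and Y.~Palu~\cite{GNP}.
\item Definition~\ref{def:trajectory} is a version for quivers of the reconstruction of a lamination from its shear coordinates~\cite{FT}.
For the surfaces of gentle algebras, T.~Aoki and T.~Yurikusa~\cite{AY} proved that integer vectors parametrize laminations, and gave a surface version of the theorem.
Closely related constructions are J.~Berggren's decomposition of flows on the blossoming quiver~\cite{Ber}, the up-and-down graphs used by A.~Carroll~\cite{Car}, and the rule which grows walks from a biclosed set in~\cite{McC, PPP}.
\item Lemma~\ref{lem:generic} is the standard open orbit argument, see~\cite{JSZ} and~\cite[Sect.~3]{EJR}.
The first step of Proposition~\ref{prop:silting} combines the idea of the cycle lemma~\cite{DM} with the principle that no nonzero module is semistable in the interior of a silting cone~\cite{BST}.
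\end{enumerate}
Our contribution is to combine them into a proof that needs no list of indecomposable objects.
We are not aware of an earlier proof with this property.

\subsection*{Conventions}

We work over a field~$k$ with finite-dimensional right modules, and read paths from left to right.
We write~$A = kQ/I$ and~$P(v) = \varepsilon_v A$, so that~$\Hom_A(P(v),M) = M_v$.
A \defn{half-integer} is an element of~$\Z + \frac12$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\part{Walks as two-term complexes}
\label{part:complexes}

This part introduces the two simplicial complexes to be compared~(\ref{sec:recollections}).
It then attaches a two-term complex to each walk, in such a way that extensions detect kisses~(\ref{sec:complex}).

\section{Recollections on walks and silting complexes}
\label{sec:recollections}

\subsection{Blossoming quivers and strings}

A \defn{gentle bound quiver}~$\bar Q = (Q,I)$ consists of a finite quiver with at most two incoming and two outgoing arrows at each vertex, and of an admissible ideal generated by paths of length two.
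One requires that, for each arrow~$\beta$, at most one path~$\alpha\beta$ of length two lies in~$I$ and at most one lies outside~$I$, and likewise for the paths~$\beta\gamma$.

The \defn{blossoming quiver}~$(Q^*,I^*)$ is the gentle bound quiver obtained by attaching new arrows, and relations involving them, until each~$v \in Q_0$ has two incoming and two outgoing arrows.
The other endpoint of a new arrow is a new vertex of degree one, called a \defn{blossom}.
By gentleness, the four ends of arrows at a vertex~$v \in Q_0$ split into two \defn{sides}, each formed by an incoming arrow~$\alpha$ and an outgoing arrow~$\beta$ with~$\alpha\beta \in I^*$.
A loop at~$v$ accounts for two of these four ends.

\begin{definition}
A \defn{letter} is an arrow of~$Q^*$ (a \defn{direct} letter) or an arrow read backwards (an \defn{inverse} letter).
A \defn{string} is a finite word of composable letters which, at each intermediate vertex, arrives by one side and leaves by the other.
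We include a string~$\varepsilon_v$ of length zero for each~$v \in Q_0$.
A \defn{string of~$\bar Q$} is a string which avoids the blossoms, and a \defn{walk} is a string from a blossom to a blossom.
A \defn{circuit} is a cyclic word which changes side at each of its vertices.
All these words are considered up to inversion.
\end{definition}

This is the usual notion of string, since leaving by the side of arrival means backtracking or running through a relation.
We regard a string or a circuit as a quiver whose underlying graph is a path or a cycle.
Its vertices, called \defn{positions}, are labeled by vertices of~$Q^*$, and its arrows by arrows of~$Q^*$.
We write~$v(x)$ for the label of a position~$x$.
The condition on sides implies that
\begin{equation}
\label{eq:immersion}
\text{two distinct arrows with the same label have distinct sources and distinct targets.}
\end{equation}
The \defn{string module}~$M(\sigma)$ of a string~$\sigma$ of~$\bar Q$ has the positions of~$\sigma$ as a basis, with~$y \in M(\sigma)_{v(y)}$.
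The action is given by~$y\alpha = y'$ if~$\sigma$ has an arrow~$y \xrightarrow{\alpha} y'$, and~$y\alpha = 0$ if there is no such arrow.

\subsection{The non-kissing complex}

A \defn{substring} of a string or circuit~$\omega$ is a factor, possibly of length zero, which avoids the blossoms.
A substring of a circuit may wind around it.
A substring is a \defn{top} substring if no adjacent arrow of~$\omega$ points towards it, and a \defn{bottom} substring if no adjacent arrow points away from it.
Let~$\Top(\omega)$ and~$\Bot(\omega)$ be the sets of strings of~$\bar Q$ that occur as top and as bottom substrings of~$\omega$.
Clearly~$\Top(\xi) \subseteq \Top(\omega)$ for~$\xi \in \Top(\omega)$, and similarly for bottom substrings.

In a walk or a circuit, every substring has an adjacent arrow at both ends.
A position is a \defn{peak} if it is the source of two arrows, a \defn{deep} if it is the target of two arrows, and a \defn{corner} in either case.
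A walk is \defn{bending} if it has a corner.

\begin{definition}[\cite{McC, PPP, BDMTY}]
\label{def:kiss}
A walk~$\omega$ \defn{kisses} a walk~$\omega'$ if~$\Top(\omega) \cap \Bot(\omega') \ne \varnothing$.
The faces of the \defn{reduced non-kissing complex}~$\NK$ are the sets of bending walks in which no walk kisses itself or another one.
\end{definition}

Two distinct facets~$F = G \cup \{\omega\}$ and~$F' = G \cup \{\omega'\}$ differ by a \defn{flip}.
We call the flip from~$F$ to~$F'$ \defn{increasing} if~$\omega$ kisses~$\omega'$.
This is the same orientation as in~\cite{PPP}, see Remark~\ref{rem:orientation}.

\begin{definition}[{\cite[Lem.~2.42]{PPP}}]
If a walk~$\omega$ has a peak, let~$\sigma(\omega)$ be the substring lying strictly between its first inverse letter and its last direct letter.
The two deleted pieces are the \defn{cohooks} of~$\omega$.
If a bending walk~$\omega$ has no peak, then it has a single deep, labeled by some~$v \in Q_0$.
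In this case~$\sigma(\omega)$ is the formal symbol~$-v$, and we put~$M(-v) = P(v)[1]$.
\end{definition}

A top substring of a walk is preceded by an inverse letter and followed by a direct letter.
Hence
\begin{equation}
\label{eq:top}
\Top(\omega) = \Top(\sigma(\omega)) \text{ if $\omega$ has a peak,} \qquad \Top(\omega) = \varnothing \text{ otherwise.}
\end{equation}

\subsection{The support $\tau$-tilting complex}

A formal sum~$M \oplus P[1]$ of a module and a shifted projective module is \defn{$\tau$-rigid} if~$\Hom_A(M, \tau M) = 0 = \Hom_A(P,M)$.
The faces of the \defn{support $\tau$-tilting complex}~$\TT$ are the sets of isomorphism classes of indecomposable modules and shifted projectives~$P(v)[1]$ whose sum is $\tau$-rigid.

A \defn{two-term complex} is a morphism of projective modules~$X = (X_1 \xrightarrow{d} X_0)$, placed in degrees~$-1$ and~$0$.
We view it in the homotopy category~$K^b(\proj A)$, which is Krull--Schmidt, and we write~$\coker X$ for~$\coker d$.
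It is \defn{presilting} if~$\Hom(X,X[1]) = 0$, and \defn{silting} if it also generates~$K^b(\proj A)$ as a thick subcategory.
The following facts are stated in~\cite{AIR} over an algebraically closed field, and hold over any field, see~\cite[Sect.~2]{DIJ}.

\begin{theorem}[{\cite[Def.--Prop.~2.28 and Sect.~3]{AIR}}]
\label{thm:AIR}
Let~$\bar Q$ be any bound quiver.
\begin{enumerate}[(i)]
\item Send each module to its minimal projective presentation, and~$P(v)[1]$ to~$(P(v) \to 0)$.
This identifies~$\TT$ with the simplicial complex formed by the sets of isomorphism classes of indecomposable two-term complexes whose sum is presilting.
\item Every two-term presilting complex is a summand of a two-term silting complex, and the facets of~$\TT$ correspond to the basic two-term silting complexes.
\item If two basic two-term silting complexes~$T, T'$ differ by exactly one indecomposable summand, then exactly one of the spaces~$\Hom(T,T'[1])$ and~$\Hom(T',T[1])$ is zero.
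The mutation from~$T$ to~$T'$ is a left mutation if and only if the first one is zero.
\end{enumerate}
\end{theorem}

\subsection{$\g$-vectors}

The \defn{$\g$-vector}~$\g(X) \in \Z^{Q_0}$ of a two-term complex~$X$ has as $v$-th coordinate the multiplicity of~$P(v)$ in~$X_0$ minus its multiplicity in~$X_1$.
For a module~$M$, we denote by~$H^0(X,M)$ and~$H^1(X,M)$ the kernel and the cokernel of
\[
\Hom_A(d,M) : \Hom_A(X_0,M) \longrightarrow \Hom_A(X_1,M).
\]
Thus~$H^i(X,M)$ is the space of homotopy classes of maps~$X \to M[i]$.
For two-term complexes~$X, Y$ and a two-term silting complex~$T$, we have
\begin{gather}
\label{eq:euler}
\dim H^0(X,M) - \dim H^1(X,M) = \sum\nolimits_{v \in Q_0} \g(X)_v \dim M_v, \\
\label{eq:ext}
\Hom(X,Y[1]) \cong H^1(X, \coker Y), \\
\label{eq:generation}
H^0(T,M) = 0 = H^1(T,M) \quad\Longrightarrow\quad M = 0.
\end{gather}
Indeed, \eqref{eq:euler} is the rank--nullity formula.
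Both sides of~\eqref{eq:ext} are the quotient of~$\Hom_A(X_1,Y_0)$ by the sum of the maps factoring through~$d_X$ and of those factoring through~$d_Y$.
In~\eqref{eq:generation}, all maps~$T \to M[i]$ with~$i \in \Z$ are null-homotopic, and this property passes to~$A$, which lies in the thick subcategory generated by~$T$.

\begin{lemma}
\label{lem:generic}
Let~$T$ and~$X$ be two-term complexes with the same $\g$-vector, with~$T$ presilting.
\begin{enumerate}[(i)]
\item If~$H^1(X,M) = 0$ for a module~$M$, then~$H^1(T,M) = 0$.
\item If~$X$ is presilting, then~$X \cong T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have~$T_0 \oplus X_1 \cong X_0 \oplus T_1$.
After adding contractible summands, we may thus assume that~$T$ and~$X$ are given by two points~$t$ and~$x$ of the same space~$V = \Hom_A(P_1,P_0)$.
We may also assume that~$k$ is algebraically closed, since extension of scalars preserves ranks and, by the Noether--Deuring theorem, keeps non-isomorphic complexes non-isomorphic.
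The group~$\Aut(P_1) \times \Aut(P_0)$ acts on~$V$.
The orbit map of~$t$ has differential~$(a,b) \mapsto bt - ta$, whose cokernel is~$\Hom(T,T[1]) = 0$.
The orbit of~$t$ is therefore open, so it meets every non-empty open subset of~$V$.
Apply this to the set of all~$f \in V$ such that~$\Hom_A(f,M)$ is surjective to get~(i), and to the orbit of~$x$ to get~(ii).
\end{proof}

\section{Kisses versus extensions}
\label{sec:complex}

\subsection{The complex of a walk}

By convention, $P(v) = 0$ when~$v$ is a blossom, and the arrows of~$Q^*$ not in~$Q$ are zero in~$A$.

\begin{definition}
For a walk or a circuit~$\omega$, we define the two-term complex
\[
X_\omega = \Big( \bigoplus_{x \xrightarrow{\alpha} x'} P(v(x')) \longrightarrow \bigoplus_{x} P(v(x)) \Big),
\]
where the sums range over the arrows and over the positions of~$\omega$.
If~$e_x$ denotes the generator of the summand indexed by~$x$, the differential sends the generator indexed by~$x \xrightarrow{\alpha} x'$ to~$e_x \alpha - e_{x'}$.
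\end{definition}

A position which is the target of~$j$ arrows contributes~$1-j$ to the $\g$-vector, so that
\begin{equation}
\label{eq:gvector}
\g(X_\omega)_v = \#\{\text{peaks of $\omega$ labeled $v$}\} - \#\{\text{deeps of $\omega$ labeled $v$}\}.
\end{equation}

\begin{lemma}
\label{lem:coker}
For a walk~$\omega$, we have~$\coker X_\omega \cong M(\sigma(\omega))$ if~$\omega$ has a peak, and~$\coker X_\omega = 0$ otherwise.
\end{lemma}

\begin{proof}
The cokernel is generated by the~$e_x$, with the relations~$e_x\alpha = e_{x'}$.
Hence~$e_x = 0$ whenever~$x$ can be reached from a blossom by following the arrows of~$\omega$.
This applies to all positions if~$\omega$ has no peak, and to all positions outside~$\sigma(\omega)$ otherwise.

Let~$x$ be a position of~$\sigma(\omega)$ and let~$\beta \in Q_1$ start at~$v(x)$.
At~$x$, the walk uses one of the two arrows on the side of~$\beta$.
If it uses~$\beta$, then~$e_x\beta$ is one of the generators.
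If it uses the incoming arrow, say~$x'' \xrightarrow{\alpha} x$, then~$e_x\beta = e_{x''}\alpha\beta = 0$.
So the~$e_x$ for~$x$ in~$\sigma(\omega)$ span the cokernel over~$k$.

Send~$e_x$ to~$x \in M(\sigma(\omega))$ if~$x$ lies in~$\sigma(\omega)$, and to~$0$ otherwise.
This respects the relations, by~\eqref{eq:immersion} and because no arrow of~$\omega$ enters~$\sigma(\omega)$.
The resulting morphism takes a spanning family to a basis, and is thus an isomorphism.
\end{proof}

\subsection{Evaluation on a string module}

The next statement is our only computation of morphisms.

\begin{proposition}
\label{prop:count}
For any walk or circuit~$\omega$ and any string~$\sigma$ of~$\bar Q$,
\begin{align*}
H^0(X_\omega, M(\sigma)) \ne 0 & \iff \Top(\omega) \cap \Bot(\sigma) \ne \varnothing, \\
H^1(X_\omega, M(\sigma)) \ne 0 & \iff \Bot(\omega) \cap \Top(\sigma) \ne \varnothing.
\end{align*}
\end{proposition}

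\begin{proof}
Call \defn{node} a pair~$(x,y)$ of positions of~$\omega$ and~$\sigma$ with the same label.
The source of~$\delta = \Hom_A(d, M(\sigma))$ is the space of $k$-valued functions~$f$ on the nodes, where~$f$ stands for the morphism~$e_x \mapsto \sum_y f(x,y) \, y$.
The vector~$\delta(f)$ has one coordinate for each arrow~$x \xrightarrow{\alpha} x'$ of~$\omega$ and each node~$(x',y')$, namely
\[
f(x,y) - f(x',y') \quad \text{if $\sigma$ has an arrow $y \xrightarrow{\alpha} y'$,}
\qquad\qquad
-f(x',y') \quad \text{otherwise.}
\]
Draw an edge between~$(x,y)$ and~$(x',y')$ in the first case, and a half-edge at~$(x',y')$ in the second.
Then~$\delta$ is the direct sum of its restrictions to the connected components of this graph.

By~\eqref{eq:immersion}, distinct edges at a node come from distinct arrows of~$\omega$ and from distinct arrows of~$\sigma$.
As the underlying graph of~$\sigma$ is a path, each component is a path, and the components are exactly the common substrings of~$\omega$ and~$\sigma$ (with a chosen occurrence in each) that cannot be extended.
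The half-edges of a component correspond to those of the two adjacent arrows of~$\omega$ that point towards it.
On a component with~$p$ nodes and~$r \in \{0,1,2\}$ half-edges, $\delta$ is a map~$k^p \to k^{p-1+r}$, whose kernel consists of the constant functions if~$r = 0$ and is zero otherwise.
So the kernel is nonzero exactly when~$r = 0$, and the cokernel exactly when~$r = 2$.
These two conditions say that the component is a top substring, respectively a bottom substring, of~$\omega$.

Finally, consider a common substring which is a bottom substring of~$\omega$.
On each of the two sides by which it could be continued, $\omega$ uses the incoming arrow.
Hence it cannot be extended if and only if~$\sigma$ uses neither of these incoming arrows, that is, if and only if it is a top substring of~$\sigma$.
In the same way, a common substring which is a top substring of~$\omega$ cannot be extended if and only if it is a bottom substring of~$\sigma$.
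\end{proof}

\begin{corollary}
\label{coro:kiss}
A walk~$\omega$ kisses a walk~$\omega'$ if and only if~$\Hom(X_{\omega'}, X_\omega[1]) \ne 0$.
\end{corollary}

\begin{proof}
This space is~$H^1(X_{\omega'}, \coker X_\omega)$ by~\eqref{eq:ext}.
Apply Lemma~\ref{lem:coker}, Proposition~\ref{prop:count} and~\eqref{eq:top}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\part{The walks of a $\g$-vector}
\label{part:trajectories}

It remains to see that walks give every indecomposable two-term presilting complex exactly once.
We construct walks and circuits from an arbitrary integer vector~(\ref{sec:trajectories}), show that a silting complex is recovered in this way from its $\g$-vector~(\ref{sec:silting}), and conclude~(\ref{sec:main}).

\section{From integer vectors to walks}
\label{sec:trajectories}

Fix~$\g = (g_v) \in \Z^{Q_0}$.
For a string~$\xi$ of~$\bar Q$, let~$\langle \g, \xi \rangle$ be the sum of~$g_{v(x)}$ over all positions~$x$ of~$\xi$.
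When~$\g = \g(X)$, this is the right-hand side of~\eqref{eq:euler} for~$M = M(\xi)$.

\begin{definition}
\label{def:trajectory}
Take a copy~$(\alpha,h)$ of each arrow~$\alpha$ of~$Q^*$ for each positive half-integer~$h$.
Mark its source end with~$h$ and its target end with~$-h$.
On each side of a vertex~$v \in Q_0$, every half-integer then marks exactly one end.
Glue two ends on opposite sides of~$v$ whenever their marks add up to~$g_v$, and leave the ends at blossoms free.
The \defn{trajectories} of~$\g$ are the connected components of the resulting quiver which have at least one corner.
\end{definition}

Read a trajectory in either direction, and call \defn{height} of a letter the mark of the end at which it starts.
A letter of height~$h$ finishes at the mark~$-h$.
Therefore direct letters have positive height, inverse letters have negative height, and
\begin{equation}
\label{eq:height}
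\langle \g, \xi \rangle = (\text{height of the letter after $\xi$}) - (\text{height of the letter before $\xi$})
\end{equation}
for each substring~$\xi$ of a trajectory.
Note that several trajectories may spell the same word.

\begin{example}
Let~$Q$ consist of a single arrow~$\alpha : 1 \to 2$, and let~$\g = (2,-1)$.
Denote by~$\beta$ the other arrow of~$Q^*$ leaving~$1$, by~$\gamma$ the other arrow entering~$2$, and by~$\delta$ the arrow with~$\alpha\delta \notin I^*$.
The trajectories are~$\beta^{-1}\alpha\gamma^{-1}$, with heights~$-\frac32, \frac12, -\frac12$, and~$\beta^{-1}\alpha\delta$, with heights~$-\frac12, \frac32, \frac12$.
They give the summands of the tilting module~$M(\varepsilon_1) \oplus M(\alpha)$.
For the Kronecker quiver~$\alpha, \beta : 1 \to 2$ and~$\g = (1,-1)$, the only trajectory is the circuit~$\alpha\beta^{-1}$, with heights~$\frac12, -\frac12$.
\end{example}

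\begin{lemma}
\label{lem:trajectories}
\begin{enumerate}[(i)]
\item There are finitely many trajectories~$\omega$, each is a bending walk or a circuit, and the vectors~$\g(X_\omega)$ add up to~$\g$.
\item Every trajectory~$\omega$ satisfies
\begin{equation}
\label{eq:signs}
\langle \g, \xi \rangle > 0 \text{ for all } \xi \in \Top(\omega)
\qquad\text{and}\qquad
\langle \g, \xi \rangle < 0 \text{ for all } \xi \in \Bot(\omega).
\end{equation}
\item Conversely, every bending walk satisfying~\eqref{eq:signs} is spelled by a trajectory.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A peak labeled~$v$ is a way of writing~$g_v$ as an ordered sum of two positive half-integers.
There are thus~$\max(g_v,0)$ such peaks in total, and similarly~$\max(-g_v,0)$ deeps.
In particular, there are finitely many corners.
Since~$I$ is admissible, the strings without corners have bounded length.
Hence the trajectories are finite in number and in length, and each one is a cycle or joins two blossoms.
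The last claim follows from~\eqref{eq:gvector}.

(ii) A top substring comes after an inverse letter and before a direct letter, and the opposite holds for a bottom substring.
Apply~\eqref{eq:height}.

(iii) Write the walk as~$a_1 \cdots a_\ell$ with~$a_i = \alpha_i^{\pm1}$.
Put~$s_1 = 0$ and~$s_{i+1} = s_i + g_v$, where~$v$ is the vertex between~$a_i$ and~$a_{i+1}$.
Suppose that~$a_i$ is inverse and~$a_j$ is direct.
The substring between them is a top substring if~$i < j$ and a bottom substring if~$j < i$, and in both cases~\eqref{eq:signs} gives~$s_i < s_j$.
We can thus choose a half-integer~$c$ such that~$h_i = s_i - c$ is positive exactly when~$a_i$ is direct.
The copies~$(\alpha_i, |h_i|)$ are then glued one after the other from a blossom to a blossom, so they form a trajectory.
\end{proof}

\section{From silting complexes to walks}
\label{sec:silting}

For a two-term silting complex~$T$, let~$F_T$ be the set of bending walks~$\omega$ such that~$X_\omega \in \add T$, meaning that~$X_\omega$ is a summand of a sum of copies of~$T$.

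\begin{proposition}
\label{prop:silting}
For any two-term silting complex~$T$, basic or not, there are integers~$m_\omega \ge 1$ such that
\[
T \cong \bigoplus_{\omega \in F_T} X_\omega^{\oplus m_\omega}.
\]
\end{proposition}

\begin{proof}
Let~$\g = \g(T)$, and let~$X$ be the direct sum of the complexes~$X_\lambda$ over all trajectories~$\lambda$ of~$\g$.
By Lemma~\ref{lem:trajectories}\,(i), we have~$\g(X) = \g$.

\smallskip
\emph{Step 1: no trajectory is a circuit.}
Suppose that one is, and read it in some direction.
As it has a corner, it has a direct letter.
Delete a direct letter~$a$ whose height~$c$ is minimal among the direct letters.
What remains is a string~$\sigma$ of~$\bar Q$, and~$\langle \g, \sigma \rangle = 0$ by~\eqref{eq:height}.

Let~$\xi$ be a top substring of~$\sigma$.
In the circuit, the letter before~$\xi$ is either inverse or~$a$, so its height is at most~$c$.
The letter after~$\xi$ is direct, so its height is at least~$c$.
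Hence~$\langle \g, \xi \rangle \ge 0$, and by~\eqref{eq:signs} the string~$\xi$ is not a bottom substring of any trajectory.
Proposition~\ref{prop:count} now gives~$H^1(X, M(\sigma)) = 0$.
It follows that~$H^1(T, M(\sigma)) = 0$ by Lemma~\ref{lem:generic}\,(i), and then that~$H^0(T, M(\sigma)) = 0$ by~\eqref{eq:euler}.
This contradicts~\eqref{eq:generation}.

\smallskip
\emph{Step 2: $X \cong T$.}
All trajectories are now walks, and~\eqref{eq:signs} prevents any of them from kissing itself or another one.
So~$X$ is presilting by Corollary~\ref{coro:kiss}, and~$X \cong T$ by Lemma~\ref{lem:generic}\,(ii).
In particular, every trajectory spells a walk of~$F_T$.

\smallskip
\emph{Step 3: every~$\omega \in F_T$ is spelled by a trajectory.}
As~$X_\omega \oplus X$ is presilting, there is no kiss between~$\omega$ and a trajectory, in either direction.
Let~$\xi \in \Top(\omega)$.
Then~$\Top(\xi) \subseteq \Top(\omega)$ contains no bottom substring of a trajectory, so~$H^1(T, M(\xi)) = 0$ by Step~2 and Proposition~\ref{prop:count}.
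By~\eqref{eq:generation} and~\eqref{eq:euler}, we get~$\langle \g, \xi \rangle > 0$.
For~$\xi \in \Bot(\omega)$, the same argument gives~$H^0(T, M(\xi)) = 0$ and~$\langle \g, \xi \rangle < 0$.
We conclude by Lemma~\ref{lem:trajectories}\,(iii).
\end{proof}

\begin{corollary}
\label{coro:bijection}
For any two-term silting complex~$T$, the map~$\omega \mapsto X_\omega$ is a bijection from~$F_T$ to the set of isomorphism classes of indecomposable summands of~$T$.
\end{corollary}

\begin{proof}
We may assume that~$T$ is basic.
Let~$Y$ be an indecomposable summand of~$T$.
By Proposition~\ref{prop:silting}, it is a summand of~$X_\omega$ for exactly one~$\omega \in F_T$, and it has multiplicity one there.
Apply the proposition again to~$T \oplus Y$, noting that~$F_{T \oplus Y} = F_T$.
Counting the copies of~$Y$ gives~$m_\omega = 2$.
Since~$Y$ is the only repeated indecomposable summand of~$T \oplus Y$, this forces~$X_\omega \cong Y$.

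Every~$\omega \in F_T$ is obtained from some~$Y$, because~$X_\omega \ne 0$.
Indeed, if~$\omega$ has a corner labeled~$v$, then~$H^0(X_\omega, M(\varepsilon_v))$ or~$H^1(X_\omega, M(\varepsilon_v))$ is nonzero by Proposition~\ref{prop:count}.
\end{proof}

\section{Non-kissing facets versus support $\tau$-tilting modules}
\label{sec:main}

We can now prove the theorem announced in the introduction.

\begin{theorem}
\label{thm:main}
Let~$\bar Q$ be a gentle bound quiver.
\begin{enumerate}[(i)]
\item The map~$\omega \mapsto M(\sigma(\omega))$ is an isomorphism of simplicial complexes from~$\NK$ to~$\TT$.
\item Each flip is increasing in exactly one direction, and this isomorphism identifies the oriented graph of increasing flips with the oriented graph of left mutations.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let~$\omega$ be a vertex of~$\NK$, that is, a bending walk which does not kiss itself.
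Then~$X_\omega$ is presilting by Corollary~\ref{coro:kiss}, so~$\omega \in F_T$ for some two-term silting complex~$T$ by Theorem~\ref{thm:AIR}\,(ii).
Any bending walk~$\omega'$ with~$X_{\omega'} \cong X_\omega$ also lies in~$F_T$.
Corollary~\ref{coro:bijection} thus shows that~$X_\omega$ is indecomposable and determines~$\omega$.
Conversely, an indecomposable two-term presilting complex is a summand of some~$T$, hence is isomorphic to~$X_\omega$ for a bending walk~$\omega$, which cannot kiss itself.
By Corollary~\ref{coro:kiss}, a set of bending walks is a face of~$\NK$ if and only if the sum of their complexes is presilting.
In view of Theorem~\ref{thm:AIR}\,(i), the map~$\omega \mapsto X_\omega$ is therefore an isomorphism from~$\NK$ to~$\TT$.

It remains to identify the image of a vertex~$\omega$, using Lemma~\ref{lem:coker}.
If~$\omega$ has a peak, then~$X_\omega$ corresponds to its nonzero cokernel~$M(\sigma(\omega))$.
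If~$\sigma(\omega) = -v$, then~$X_\omega$ has zero cokernel and corresponds to a shifted projective, which is~$P(v)[1]$ by~\eqref{eq:gvector}.

(ii) Let~$F = G \cup \{\omega\}$ and~$F' = G \cup \{\omega'\}$ be distinct facets, and let~$T$ and~$T'$ be the corresponding silting complexes.
The only possible kisses in~$F \cup F'$ are between~$\omega$ and~$\omega'$.
By Corollary~\ref{coro:kiss},
\[
\Hom(T', T[1]) \ne 0 \iff \omega \text{ kisses } \omega',
\qquad\qquad
\Hom(T, T'[1]) \ne 0 \iff \omega' \text{ kisses } \omega.
\]
By Theorem~\ref{thm:AIR}\,(iii), exactly one of these two situations occurs, and it is the first one if and only if the mutation from~$T$ to~$T'$ is a left mutation.
\end{proof}

\begin{remark}
\label{rem:orientation}
In~\cite[Def.~2.38]{PPP}, a flip is oriented by means of one distinguished kiss between the two exchanged walks: it is increasing from~$F$ to~$F'$ if this kiss is on top of~$\omega$ and at the bottom of~$\omega'$, and from~$F'$ to~$F$ in the opposite case.
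We have just shown that all kisses between~$\omega$ and~$\omega'$ go in the same direction.
The choice of the distinguished kiss is thus irrelevant, and the orientation of~\cite{PPP} is the one in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
We used no combinatorial property of~$\NK$ beyond its definition.
The facts that its facets have~$|Q_0|$ elements and that each walk of a facet can be flipped in a unique way, proved combinatorially in~\cite{PPP}, follow from Theorem~\ref{thm:main} and the corresponding results of~\cite{AIR}.
\end{remark}

\end{document}
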